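\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\NC}{\mathcal{NC}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{A Short Proof of Pathwise Localization\\ in the Anderson Polymer Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Comets and Cranston on the favourite end-point and the favourite path of the Anderson polymer, with the original constants. Its hardest ingredient is the sharp asymptotics of the free energy at low temperature. We obtain the lower bound from Laplace's principle on one time interval of fixed length, and the upper bound from one fractional moment. The statements about the path follow from the monotonicity of the free energy in the jump rate, with no discussion of its differentiability. The same argument shows that the path is localized whenever the quenched and annealed free energies differ, and confirms a conjecture of Comets and Cranston.
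\end{abstract}

\section{Introduction}

This paper reproves the localization theorem of Comets and Cranston \cite[Theorem 2]{CC}. That theorem tells when the Anderson polymer spends a positive fraction of its time at its most probable position, and how fast this fraction approaches one as the temperature is lowered. The model comes from the parabolic Anderson equation \cite{CM}. We refer to \cite{Co} for directed polymers in general.

Let $W=\{W_x:x\in\ZZ^d\}$, $d\ge1$, be independent standard Brownian motions, with expectation $E$. Let $X$ be the continuous-time simple random walk started at $0$ with total jump rate $\ka>0$. Its law is $P_\ka$, its expectation is $E_\ka$, and $N_T$ is the number of its jumps in $[0,T]$. The energy of a path $\gamma$ is the finite sum of Brownian increments
\[
H_T(\gamma)=\int_0^T dW_{\gamma(t)}(t).
\]
For $\be\in\IR$, the partition function and the polymer measure are
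\[
Z_T=Z_{\ka,\be,T}=E_\ka\big[e^{\be H_T(X)}\big],\qquad
d\mu_T=Z_T^{-1}e^{\be H_T(X)}\,dP_\ka .
\]
We usually drop $\ka$ and $\be$ from the notation, and we write $\la=\be^2/\ka$ throughout. Localization is detected by the end-point overlap and the path overlap,
\[
I_T=\frac1T\int_0^T\sum_x\mu_t(X(t)=x)^2\,dt,\qquad
J_T=\frac1T\int_0^T\sum_x\mu_T(X(t)=x)^2\,dt .
\]

As in \cite{CC}, these are related to the free energy by It\^o's formula and by Gaussian integration by parts. Both calculations are classical, see \cite{CH02,CH06}, and we repeat them in full. So is the comparison of an overlap with the largest atom \cite{CH02,CSY}. The simplification is in what comes after these identities.

The first point is the asymptotics of the free energy as $\la\to\infty$, on which all the quantitative statements rest. It is due to Carmona, Koralov and Molchanov \cite{CKM} and to Cranston, Mountford and Shiga \cite{CMS}, and it was reworked in \cite{MRT} and \cite[Section 5]{CC}. The lower bounds in \cite{CKM,MRT,CC} select a long, nearly optimal path with well separated jumps, and then control the energy of all paths close to it, uniformly in the length. We need neither step. By superadditivity, a single interval of fixed length already bounds the free energy from below, and on that interval the zero temperature limit is just the convergence of $L^p$ norms to the $L^\infty$ norm. This convergence serves as motivation in \cite[Section 2.4]{CC}, and a fixed horizon is used in \cite{CKM} to remove the separation constraint. Applying superadditivity directly to the partition function makes the rest unnecessary. For the upper bound, the familiar fractional moment method (see \cite{Co}) replaces the slicing of \cite{CKM,MRT} and the large deviation analysis of \cite{CC}.

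The second point concerns the path. In \cite{CC} the overlap $EJ_T$ is studied where the free energy is differentiable, and localization is obtained along a sequence of temperatures. We use instead the observation of Junk \cite{Ju} that the free energy increases with $\ka$, whose short proof we include. With scaling and convexity it shows that $EJ_T$ is asymptotically at least $I_T$, at every temperature. One argument then covers both the end-point and the path. It also proves \cite[Conjecture 2.1]{CC}, a consequence of Junk's observation that we have not found in the literature.

Finer forms of path localization are known for related models \cite{Ch,BC,Ba}. The last two papers assume that the derivative of the free energy is smaller than the annealed one. In discrete time this is conjectured to hold in the whole low temperature phase, see \cite[Remark 1.2]{Ba}. Our argument uses Brownian scaling and does not address that case.

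Section \ref{sec:main} states the results. Section \ref{sec:prel} lists the three textbook facts on Gaussian processes that we use, and constructs the free energy. Section \ref{sec:ito} computes the overlaps and deduces the localization theorem. Section \ref{sec:jumps}, which does not depend on Section \ref{sec:ito}, proves the asymptotics.

\section{Main Results}\label{sec:main}

\subsection{The free energy}

Put $F_T(\ka,\be)=E\ln Z_{\ka,\be,T}$.

\begin{prop}[Free energy]\label{p:free}
The limit
\begin{equation}\label{eq:sup}
\Psi(\ka,\be)=\lim_{T\to\infty}\frac{F_T(\ka,\be)}T=\sup_{T>0}\frac{F_T(\ka,\be)}T
\end{equation}
exists. There is a continuous non-increasing function $\psi:(0,\infty)\to[0,1]$ such that
\begin{equation}\label{eq:psi}
\Psi(\ka,\be)=\frac{\be^2}2\,\psi(\be^2/\ka),\qquad \be\ne0 .
\end{equation}
\end{prop}

Thus $\psi$ is the ratio of the quenched free energy to the annealed one. Since $\psi(\la)\to0$ as $\la\to\infty$ (Proposition \ref{p:asym}), there is a critical value $\Upsilon_c\in[0,\infty)$ such that
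\[
\Psi(\ka,\be)=\be^2/2\iff \be^2/\ka\le\Upsilon_c .
\]
Following \cite{CC}, let $\NC_\ka$ be the set of real numbers having no neighborhood on which $\be\mapsto\be^2/2-\Psi(\ka,\be)$ is constant.

\subsection{The two overlaps}

For positive $s\ne1$, set
\[
D_s(\la)=\frac{\psi(\la)-s^2\psi(s^2\la)}{2(1-s)} .
\]

\begin{prop}[Overlaps]\label{p:over}
Let $\be\neq0$.

(i) Almost surely, $1-I_T\to\psi(\la)$ as $T\to\infty$.

(ii) For every $s\in(0,1)$,
\[
D_s(\la)\le\liminf_{T\to\infty}(1-EJ_T)\le\limsup_{T\to\infty}(1-EJ_T)\le\psi(\la).
\]
\end{prop}

\subsection{Localization of the end-point and of the path}

The {\bf favourite end-point} $x^*(t)$ is a site maximizing $\mu_t(X(t)=x)$. The {\bf favourite path} $y_T^*(t)$, $t\le T$, is a site maximizing $\mu_T(X(t)=x)$. Ties are broken lexicographically. We study
\[
S_T=\frac1T\int_0^T\mu_t\big(X(t)=x^*(t)\big)dt,\qquad
Y_T=E\mu_T\Big(\frac1T\int_0^T\mathbf 1_{\{X(t)=y_T^*(t)\}}\,dt\Big).
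\]
Let $A_{T,n}$ be the supremum of $H_T(\gamma)$ over the nearest-neighbor paths $\gamma$ that start at $0$ and jump exactly $n$ times in $[0,T]$. The constant in the theorem is the almost sure limit
\[
\alpha=\lim_{n\to\infty}A_{n,n}/n\in(0,\infty),
\]
whose existence is proved in Lemma \ref{l:alpha}.

\begin{theorem}[Favourite site and path]\label{th:loc}
Let $U_T$ denote either $S_T$ or $Y_T$. In the first case the statements hold almost surely.

(i) If $\la>\Upsilon_c$, then $\liminf_{T\to\infty}U_T\ge1-\psi(\la)>0$. If $\la\le\Upsilon_c$, then $U_T\to0$.

(ii) For every $\epsilon>0$ and all sufficiently large $\la$,
\[
(1-\epsilon)\frac{\alpha^2}{4\ln\la}\le\liminf_{T\to\infty}(1-U_T)
\le\limsup_{T\to\infty}(1-U_T)\le(2+\epsilon)\frac{\alpha^2}{4\ln\la}.
\]

(iii) We have $\NC_\ka=\{\be:\be^2\ge\ka\Upsilon_c\}$. Every $\be\in\NC_\ka$ is the limit of a sequence $\be_n$ such that $\liminf_TY_T>0$ at each $\be_n$. If $\be_0\notin\NC_\ka$, then $Y_T\to0$ for all $\be$ in a neighborhood of $\be_0$.
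\end{theorem}

Theorem 2 of \cite{CC} consists of (i) for $S_T$, of (ii) for both quantities, and of the last two sentences of (iii). Statement (i) for $Y_T$ is an addition. So is the formula for $\NC_\ka$, which is the conjecture mentioned above.

\subsection{Asymptotics of the Lyapunov exponent}

\begin{prop}\label{p:asym}
As $\la\to\infty$, we have $\psi(\la)\sim\alpha^2/(2\ln\la)$.
\end{prop}

This is the result of \cite{CKM,CMS}, usually written $\Psi(\ka,1)\sim\alpha^2/(4\ln(1/\ka))$ as $\ka\to0$.

\section{Gaussian Preliminaries}\label{sec:prel}

For $h\in L^2([0,T]\times\ZZ^d)$, put $W(h)=\sum_x\int_0^Th(t,x)\,dW_x(t)$ and define the shifted field $W^h_x(t)=W_x(t)+\int_0^th(u,x)\,du$. Let $\Phi$ be a measurable, a.s.\ finite function of the field on $[0,T]$. We use the following facts, for which see \cite{Bo,Le,AT}.

\smallskip
\noindent{\bf Cameron--Martin formula.} If $\Phi\ge0$, then $E\Phi(W^h)=E[\Phi(W)e^{W(h)-\|h\|^2/2}]$.

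\smallskip
\noindent{\bf Concentration.} If $|\Phi(W^h)-\Phi(W)|\le\sigma\|h\|$ for all $h$, then $\Phi$ is integrable and $Ee^{\theta(\Phi-E\Phi)}\le e^{\theta^2\sigma^2/2}$ for all $\theta\in\IR$. In particular ${\rm Var}\,\Phi\le\sigma^2$.

\smallskip
\noindent{\bf Dudley's bound.} The expected supremum of a separable centered Gaussian process is at most $K\int_0^\infty\sqrt{\ln\mathcal N(u)}\,du$. Here $K$ is universal, and $\mathcal N(u)$ is the least number of closed balls of radius $u$, in the $L^2$ distance of the process, that cover the index set.

\smallskip
The shift by $h$ adds $\int_0^Th(t,\gamma(t))\,dt$ to $H_T(\gamma)$, and this is at most $\sqrt T\|h\|$ in absolute value. Concentration therefore gives
\begin{equation}\label{eq:conc}
{\rm Var}(\ln Z_T)\le\be^2T,\qquad Ee^{\theta(A_{T,n}-EA_{T,n})}\le e^{\theta^2T/2}.
\end{equation}
Here $A_{T,n}$ is finite and measurable, because there are finitely many sequences of visited sites, and for each of them $H_T$ is a uniformly continuous function of the jump times.

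\begin{proof}[Proof of Proposition \ref{p:free}]
By Jensen's inequality, $0\le F_T\le\be^2T/2$. Let $Z_u^{t,x}$ be the partition function of length $u$ started from $x$ at time $t$. It has the law of $Z_u$ and is independent of the field up to time $t$. The Markov property and Jensen's inequality give
\[
\ln Z_{t+u}\ge\ln Z_t+\sum_x\mu_t(X(t)=x)\ln Z_u^{t,x}.
\]
Hence $F_{t+u}\ge F_t+F_u$, and (\ref{eq:sup}) is Fekete's lemma.

Rescaling time and using the symmetry of $W$, we get $F_{aT}(\ka,\be)=F_T(a\ka,\sqrt a\,|\be|)$ for $a>0$. The choice $a=\be^{-2}$ yields (\ref{eq:psi}) with $\psi(\la)=2\Psi(1/\la,1)$. The functions $F_T$ and $\Psi$ are finite and convex in $\be$, so $\psi(\la)=2\Psi(1,\sqrt\la)/\la$ is continuous.

It remains to see that $F_T$ is non-decreasing in $\ka$. This is the argument of \cite{Ju}. For a fixed path $\gamma$, the processes $(\tau_\gamma W)_x(t)=\int_0^tdW_{x+\gamma(u)}(u)$ are again independent standard Brownian motions, since on each interval where $\gamma$ is constant we only relabel the increments. A walk of rate $\ka+\ka'$ is a sum of independent walks of rates $\ka$ and $\ka'$. Therefore
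\[
Z_{\ka+\ka',\be,T}(W)=\int Z_{\ka,\be,T}(\tau_\gamma W)\,P_{\ka'}(d\gamma),
\]
and Jensen's inequality gives $F_T(\ka+\ka',\be)\ge F_T(\ka,\be)$.
\end{proof}

\section{From Overlaps to Localization}\label{sec:ito}

\begin{proof}[Proof of Proposition \ref{p:over}]
(i) Apply It\^o's formula to $e^{\be H_t(\gamma)}$ and integrate in $\gamma$. The stochastic Fubini theorem applies because $Ee^{2\be H_t(\gamma)}=e^{2\be^2t}$. We get $dZ_t=Z_t(\be\,dM_t+\frac12\be^2dt)$, where
\[
M_T=\sum_x\int_0^T\mu_t(X(t)=x)\,dW_x(t),\qquad\langle M\rangle_T=TI_T\le T .
\]
Consequently
\[
\ln Z_T=\be M_T+\frac{\be^2T}2(1-I_T).
\]
By (\ref{eq:conc}), both $\ln Z_T-F_T$ and $\be M_T$ have $L^2$ norm at most $|\be|\sqrt T$. Thus
\[
E\Big[\Big(1-I_T-\frac{2F_T}{\be^2T}\Big)^2\Big]\le\frac{16}{\be^2T}.
\]
This is summable along $T=k^2$, so $1-I_{k^2}\to\psi(\la)$ almost surely. Since $TI_T$ is non-decreasing in $T$ and $(k+1)^2/k^2\to1$, the convergence holds along all $T$.

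\smallskip
(ii) Let $\rho(\gamma)=e^{\be H_T(\gamma)}/Z_T$, and let $\ell(\gamma,\gamma')$ be the amount of time in $[0,T]$ at which $\gamma=\gamma'$. Jensen's inequality gives $EZ_T^{-p}\le e^{p^2\be^2T/2}$ for $p>0$. So every moment of $\rho(\gamma)$ is bounded uniformly in $\gamma$, which justifies the differentiations and the use of Fubini's theorem below. For fixed $\gamma$ and $u\in\IR$, the Cameron--Martin formula with $h(t,x)=u\mathbf 1_{\{\gamma(t)=x\}}$ reads
\[
E\big[\rho(\gamma)e^{uH_T(\gamma)-u^2T/2}\big]
=E\bigg[\frac{\rho(\gamma)\,e^{\be uT}}{\mu_T\big(e^{\be u\ell(\gamma,X)}\big)}\bigg].
\]
Differentiating at $u=0$ gives $E[\rho(\gamma)H_T(\gamma)]=\be E[\rho(\gamma)(T-\mu_T(\ell(\gamma,X)))]$. Integrating against $P_\ka(d\gamma)$, we find
\[
\frac{\partial F_T}{\partial\be}=E\mu_T(H_T(X))=\be T(1-EJ_T).
\]

In other words, the convex function $s\mapsto F_T(\ka,s\be)/(\be^2T)$ has derivative $1-EJ_T$ at $s=1$. By (\ref{eq:psi}), the slope of its chord between $1$ and $s$ tends to $D_s(\la)$ as $T\to\infty$. Chords with $s<1$ give the lower bound. Chords with $s>1$, and the monotonicity of $\psi$, give
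\[
\limsup_{T\to\infty}(1-EJ_T)\le D_s(\la)
=\frac{s^2\psi(s^2\la)-\psi(\la)}{2(s-1)}\le\frac{s+1}2\,\psi(\la).
\]
Now let $s\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loc}]
If $\be=0$, then $U_T\to0$ because $\max_xP_\ka(X(t)=x)\to0$. Assume $\be\neq0$. Put $q_T=I_T$ if $U_T=S_T$, and $q_T=EJ_T$ if $U_T=Y_T$. Every probability vector $p$ satisfies $\sum p_x^2\le\max p_x\le(\sum p_x^2)^{1/2}$. Averaging and using Jensen's inequality, we obtain
\begin{equation}\label{eq:sand}
q_T\le U_T\le\sqrt{q_T}\le\frac{1+q_T}2 .
\end{equation}
By Proposition \ref{p:over}, in both cases and for all $s\in(0,1)$,
\begin{equation}\label{eq:q}
D_s(\la)\le\liminf_{T\to\infty}(1-q_T)\le\limsup_{T\to\infty}(1-q_T)\le\psi(\la).
\end{equation}

(i) These two displays give $\liminf U_T\ge1-\psi(\la)$, which is positive when $\la>\Upsilon_c$. If $\la\le\Upsilon_c$, then $\psi(\la)=\psi(s^2\la)=1$, so $D_s(\la)=(1+s)/2$. Letting $s\uparrow1$ shows that $q_T\to0$, and then $U_T\to0$.

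(ii) By (\ref{eq:sand}) and (\ref{eq:q}), the lower and upper limits of $1-U_T$ lie between $D_s(\la)/2$ and $\psi(\la)$. Fix $s\in(0,1)$ with $(1+s)/2>1-\epsilon$. The claim follows from Proposition \ref{p:asym}, which gives, as $\la\to\infty$,
\[
\frac{D_s(\la)}2\sim\frac{1+s}2\cdot\frac{\alpha^2}{4\ln\la},\qquad
\psi(\la)\sim2\cdot\frac{\alpha^2}{4\ln\la}.
\]

(iii) The function $\be^2/2-\Psi(\ka,\be)$ vanishes for $\be^2\le\ka\Upsilon_c$. For $\be^2>\ka\Upsilon_c$ it is the product of $\be^2/2$ and the positive factor $1-\psi(\be^2/\ka)$, which is non-decreasing in $|\be|$. It is therefore strictly increasing in $|\be|$ there. Hence $\NC_\ka$ is the closure of $\{\be:\be^2>\ka\Upsilon_c\}$, and the remaining claims follow from (i).
\end{proof}

\section{Paths with a Given Number of Jumps}\label{sec:jumps}

We first check that $\alpha$ is well defined. The argument is the usual one \cite{CKM,CMS}.

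\begin{lemma}\label{l:alpha}
Almost surely, $A_{n,n}/n$ converges to $\alpha=\sup_nEA_{n,n}/n\in(0,\infty)$. Moreover, $EA_{T,n}\le\alpha\sqrt{nT}$ for all $T>0$ and $n\ge0$.
\end{lemma}

\begin{proof}
Among the finitely many possible end-points at time $m$, choose one for which the supremum of $H_m$ equals $A_{m,m}$. The later increments of the field are independent of this choice. Concatenating paths at that point gives $EA_{m+n,m+n}\ge EA_{m,m}+EA_{n,n}$. Thus $EA_{n,n}/n$ converges to its supremum $\alpha$. Also $EA_{1,1}>0$, since $A_{1,1}$ dominates two distinct centered Gaussian variables.

To see that $\alpha<\infty$, take $\delta\in(0,1]$. Group the paths with $n$ jumps in $[0,n]$ by their sequence of sites and by the integer parts of $t_i/\delta$, where the $t_i$ are the jump times. There are at most $(2d)^n\binom{\lfloor n/\delta\rfloor+n}{n}\le(4de/\delta)^n$ groups. Two paths in one group differ during a time at most $n\delta$, so their energies are within $\sqrt{2n\delta}$ in $L^2$. Any two energies are within $\sqrt{2n}$. Dudley's bound, with $\delta=v^2$, gives
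\[
EA_{n,n}\le K\sqrt2\,n\int_0^1\sqrt{\ln(4de/v^2)}\,dv .
\]

Almost sure convergence follows from (\ref{eq:conc}) and the Borel--Cantelli lemma. Finally $EA_{T,0}=0$, and $EA_{T,n}=\sqrt{T/n}\,EA_{n,n}$ for $n\ge1$ by Brownian scaling.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:asym}]
{\it Lower bound.} Fix $n\geq1$ and put $a=EA_{n,n}/n>0$. Given $N_n=n$, the steps of $X$ are uniform and its jump times are uniform on the simplex. This law does not depend on $\ka$. By continuity in the jump times, the essential supremum of $H_n(X)$ under it is $A_{n,n}$. Since $L^p$ norms increase to the $L^\infty$ norm,
\[
G_\be:=\frac1\be\ln E_\ka\big[e^{\be H_n(X)}\,\big|\,N_n=n\big]\ \uparrow\ A_{n,n}
\qquad\text{as }\be\uparrow\infty .
\]
For $\be>0$, $G_\be$ is bounded below by the integrable variable $E_\ka[H_n(X)\,|\,N_n=n]$. So $EG_\be\to na$ by monotone convergence. Now take $T=n$ in the supremum (\ref{eq:sup}), and keep only the paths with $n$ jumps. They have probability $e^{-\ka n}(\ka n)^n/n!\ge e^{-\ka n}\ka^n$, so that
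\[
\Psi(\ka,\be)\ge\ln\ka-\ka+\be\,EG_\be/n .
\]
By (\ref{eq:psi}) we may compute $\psi(\la)$ with any pair such that $\be^2/\ka=\la$. Choose $\be=(2/a)\ln\la$ and $\ka=\be^2/\la$. As $\la\to\infty$, we have $\ka\to0$, $\ln\ka\sim-\ln\la$ and $\be\,EG_\be/n\sim2\ln\la$. Hence
\[
\psi(\la)=\frac{2\Psi(\ka,\be)}{\be^2}\ge(1+o(1))\frac{2\ln\la}{\be^2}=(1+o(1))\frac{a^2}{2\ln\la}.
\]
Taking the supremum over $n$ gives $\liminf_{\la\to\infty}\psi(\la)\ln\la\ge\alpha^2/2$.

\smallskip
{\it Upper bound.} This time choose $\be=1$ and $\ka=1/\la$. For $L>0$, Lemma \ref{l:alpha} and Markov's inequality give
\[
EA_{T,n}\le\alpha\sqrt{nT}\le Ln+\frac{\alpha^2T}{4L},\qquad
P_\ka(N_T=n)\le\exp\{\ka Te^{L+1}-(L+1)n\}.
\]
Clearly $Z_T\le\sum_nP_\ka(N_T=n)e^{A_{T,n}}$. Let $\theta\in(0,1)$. By Jensen's inequality, the subadditivity of $z\mapsto z^\theta$, and (\ref{eq:conc}),
\begin{align*}
e^{\theta F_T}\le EZ_T^\theta
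&\le\sum_{n\ge0}P_\ka(N_T=n)^\theta\,e^{\theta EA_{T,n}+\theta^2T/2}\\
&\le\exp\Big\{\theta T\Big(\frac{\alpha^2}{4L}+\ka e^{L+1}+\frac\theta2\Big)\Big\}\sum_{n\ge0}e^{-\theta n}.
\end{align*}
Take logarithms, divide by $\theta T$, and let $T\to\infty$ and then $\theta\to0$. This gives
\[
\psi(\la)=2\Psi(1/\la,1)\le\frac{\alpha^2}{2L}+\frac{2e^{L+1}}\la .
\]
With $L=\ln\la-2\ln\ln\la$, the right-hand side is $(1+o(1))\,\alpha^2/(2\ln\la)$.
\end{proof}

\end{document}
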